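\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\e}{\epsilon}
\newcommand{\re}{\mathbb{R}}

\title[Resonance Bounds for Thin Barriers on the Circle]
{A Short Proof of the Resonance Bounds for Thin Barriers on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Galkowski's theorem on resonance free regions and
resonance bands for $-\Delta+\delta_{\pO}\otimes V$, where $\Omega$ is the
unit disk and $V\equiv h^{-\alpha}V_0>0$ with $\alpha\leq1$. Written in terms
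of the exact phase of the Hankel function, the resonance condition yields one
formula for the width of a resonance, valid for all angular momenta and all
$V>0$. The logarithmic region for $\alpha<5/6$ and the bands for
$5/6\leq\alpha\leq1$ are both read off from it. We use neither microlocal
analysis nor Olver's uniform expansions. The same identity produces resonances
showing that the bounds are sharp.
\end{abstract}

\maketitle

\section{Introduction}

A wave enclosed by a thin wall loses part of its energy at each reflection.
A standard model for such a wall, used for quantum corrals \cite{BZH} and
leaky quantum graphs \cite{Exner}, is the operator
$$-\Delta_{V,\pO}:=-\Delta+\delta_{\pO}\otimes V.$$
Its \emph{resonances} are the poles of the meromorphic continuation of
$(-\Delta_{V,\pO}-\lambda^2)^{-1}$ from $\Im\lambda\gg1$. The width
$-\Im\lambda$ of a resonance is the decay rate of the corresponding state
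(see \cite{DZ}).

Throughout, $\Omega=B(0,1)\subset\re^2$ and $V>0$ is constant. The main
interest is in barriers whose strength depends on the frequency $h^{-1}$,
$$V=h^{-\alpha}V_0,\qquad V_0>0,\quad \alpha\leq1.$$
Given $b,M>0$, put
$$\Lambda(h):=\{z\in[1-bh^{3/4},1+bh^{3/4}]+i[-Mh\log h^{-1},0]:
z/h\text{ is a resonance}\}.$$
Galkowski and Smith \cite{GS} found logarithmic resonance free regions for very
general barriers, and Galkowski \cite{GMem} found sharp ones for strictly
convex barriers; these results cover $\alpha<2/3$. The full range
$\alpha\leq 1$ on the circle is the subject of \cite{G}, whose main theorem is
the following. Let $-\zeta_N$ be the $N^{\text{th}}$ zero of $\Ai$ and
$$C_{V_0,N}:=2^{1/3}\pi V_0^{-2}\Ai'(-\zeta_N)^2.$$

\begin{theorem}[{\cite[Theorem 1]{G}}]\label{t:main}
Let $V=h^{-\alpha}V_0$ as above. For all $\e,M,b>0$ there is $h_0>0$ such that
the following holds for $0<h<h_0$ and $z\in\Lambda(h)$.
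\begin{enumerate}
\item If $\alpha<5/6$, then
$$-\Im z\geq\frac{1-\alpha}{2}h\log h^{-1}-\frac h2\log\frac{V_0}{2}-\e h.$$
\item If $5/6\leq\alpha\leq1$, then either $-\Im z\geq Mh^{2\alpha-2/3}$ or
$$\big|-h^{2/3-2\alpha}\Im z-C_{V_0,N}\big|<\e\quad\text{for some }N\geq1.$$
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{G} the constant is written as
$2^{1/3}/(8\pi^2V_0^2|A_-(-\zeta_N)^3\Ai'(-\zeta_N)|)$, where
$A_-(s)=\Ai(e^{2\pi i/3}s)$. This is the same number, since
$2\pi|A_-(-\zeta_N)\Ai'(-\zeta_N)|=1$ by \eqref{e:A} and \eqref{e:Avalues}
below.
\end{remark}

The proof in \cite{G} treats modes away from glancing, near glancing and at
glancing separately. The first group is handled by a microlocal result from
\cite{GMem}. The other two are handled by Olver's uniform expansions at complex
arguments, with error estimates matched across the regions. The disk is
revisited in the appendix of \cite{GMem}, and \cite{GSab} extends the theorem
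to strictly convex domains by microlocal methods.

We replace this analysis by one formula. Let $H_n=H_n^{(1)}$ and define
\begin{equation}\label{e:defs}
P_n:=H_n^{(1)}H_n^{(2)}=J_n^2+Y_n^2,\qquad
\xi_n(\lambda):=\frac{2}{\pi\lambda P_n(\lambda)}.
\end{equation}
On the positive axis, $\xi_n$ is the derivative of $\arg H_n$.

\begin{theorem}\label{t:sabine}
There are absolute constants $c_0,x_0,C>0$ with the following property. Let
$V>0$ be arbitrary, and let $\lambda=x-iy$ be a resonance of angular momentum
$\pm n$, $n\geq 0$, with $x\geq x_0$ and $0\leq y\leq c_0x^{1/3}$. Then
$n<|\lambda|$ and, with $\xi=\xi_n(x)$,
\begin{equation}\label{e:sabine}
y=\frac{1+\rho}{4\xi}\log\Big(1+\frac{4x^2\xi^2}{V^2}\Big),\qquad
|\rho|\leq C\big(yx^{-1/3}\big)^{1/2}.
\end{equation}
\end{theorem}

If $\xi$ is replaced by $\sqrt{1-n^2/x^2}$, the cosine of the angle of
incidence, then \eqref{e:sabine} is the Sabine law of \cite{BZH,GMem,GSab}:
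the chord has length $2\xi$, and $(1+4x^2\xi^2/V^2)^{-1}$ is the reflection
probability. The point of Theorem \ref{t:sabine} is that with the exact
quantity $\xi_n(x)$ the law stays true at glancing. Since $\xi$ lies between
$cx^{-1/3}$ and $1+o(1)$, Theorem \ref{t:main} comes down to looking at the two
ends of this range. They give widths of order $x^{5/3}V^{-2}$ and
$\log(1+4x^2V^{-2})$, which explains the threshold $\alpha=5/6$.

The identity behind Theorem \ref{t:sabine} also shows that Theorem
\ref{t:main} is sharp.

\begin{theorem}\label{t:exist}
Let $V=h^{-\alpha}V_0$ as above and fix $N\geq1$ and $\e>0$. For small $h$:
\begin{enumerate}
\item If $2/3<\alpha\leq1$, there is a resonance $z/h$ with
$\Re z=1+O(h^\alpha)$ and
$$-\Im z=C_{V_0,N}h^{2\alpha-2/3}+O(h^{3\alpha-4/3}).$$
\item There is a resonance $z/h$ with $\Re z=1+O(h)$ and
$$-\Im z=\frac h4\log\big(1+4h^{2\alpha-2}V_0^{-2}\big)+O(h^2\log^2h^{-1}).$$
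\item For $M$ large there are at least $ch^{-2}$ resonances $z/h$, counted with
multiplicity, with $z\in[1-\e,1+\e]+i[-Mh\log h^{-1},0]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{t:exist} corresponds to \cite[Theorems 2, 3]{G} and is not used in
the proof of Theorem \ref{t:main}. The point in (1) lies in $\Lambda(h)$ when
$\alpha\geq5/6$. For $\alpha<1$, expanding the logarithm in (2) gives the two
terms in Theorem \ref{t:main}(1), at the cost of a further error
$O(h^{3-2\alpha})$. For $5/8<\alpha<1$ this exceeds the remainder $O(h^{7/4})$
stated in \cite[Theorem 2]{G}, which we do not claim in that range.
\end{remark}

The reduction to equation \eqref{e:res} is the one in \cite{G}. Taking absolute
values in an exponential form of the resonance condition is done there
asymptotically, and exactly by Datchev and Malawo \cite{DM} on the half line.
The properties of $P_n$ that we need are due to Nicholson and Watson
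\cite{Watson}. The principle that the phase of $H_n$ varies slowly, because
$P_n$ is a Laplace transform, is familiar from the computation of Bessel
functions \cite{HBRV}; see also \cite{FLPS} for uniform bounds on the phase.
Lemma \ref{l:elliptic} is an instance of the discrete maximum principle.

Section \ref{s:prelim} collects the classical facts and puts the resonance
condition in exponential form. Theorems \ref{t:sabine} and \ref{t:main} are
proved in Section \ref{s:free}, and Theorem \ref{t:exist} in Section
\ref{s:construct}. The constants $c,C>0$ may change from line to line. They are
absolute until $V=h^{-\alpha}V_0$ is imposed in Section \ref{s:main}, and may
afterwards depend on the fixed parameters. We write $f\asymp g$ for
$cg\leq f\leq Cg$, and $f\sim g$ for $f/g\to1$.

\section{Preliminaries}\label{s:prelim}

\subsection{Classical facts about Bessel and Airy functions}
We take $n\geq0$ and $\Re\lambda>0$. We use the recurrences
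\begin{equation}\label{e:rec}
\lambda(Z_{k-1}+Z_{k+1})=2kZ_k,\qquad
Z_{k-1}=\frac k\lambda Z_k+Z_k',\qquad Z=J\text{ or }H,
\end{equation}
and the Wronskians \cite[\S\S10.5, 10.6]{NIST}
\begin{equation}\label{e:wronsk}
\begin{gathered}
J_nH_n'-J_n'H_n=J_{n+1}H_n-J_nH_{n+1}=\frac{2i}{\pi\lambda},\\
(H_n^{(1)})'H_n^{(2)}-H_n^{(1)}(H_n^{(2)})'=\frac{4i}{\pi\lambda}.
\end{gathered}
\end{equation}
Beyond these we need three facts.

\smallskip
\noindent\emph{Nicholson's formula} \cite[\S13.73]{Watson}, \cite{Wilkins}:
$$P_n(\lambda)=\frac{8}{\pi^2}\int_0^\infty K_0(2\lambda\sinh s)\cosh(2ns)\,ds,
\qquad K_0(w)=\int_0^\infty e^{-w\cosh s}\,ds.$$
Together with the large argument expansion of $P_0$ \cite[\S10.18(iii)]{NIST},
it gives
\begin{equation}\label{e:nich}
\begin{gathered}
|P_n(\lambda)|\leq P_n(x)\quad\text{for }\Re\lambda\geq x>0,\\
P_n(x)\geq P_0(x)=\frac{2}{\pi x}\big(1+O(x^{-2})\big).
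\end{gathered}
\end{equation}

\noindent\emph{Watson's monotonicity} \cite[\S13.74]{Watson}:
\begin{equation}\label{e:watson}
\sqrt{x^2-n^2}\,P_n(x)\text{ is increasing for }x>n,\text{ with limit }2/\pi.
\end{equation}
(This comes from integrating by parts in Nicholson's formula. The derivative is
$8\pi^{-2}x(x^2-n^2)^{-1/2}$ times the integral of $K_0(2x\sinh s)$ against the
positive function $\tanh^2s\cosh2ns+2n\sinh^2s\tanh s\sinh2ns$.)

\smallskip
\noindent\emph{The Airy limit} \cite[\S10.19(iii)]{NIST}. Put
$\kappa_n=(n/2)^{1/3}$ and
\begin{equation}\label{e:A}
A(w):=\Ai(-w)-i\Bi(-w)=2e^{-\pi i/3}\Ai(e^{-\pi i/3}w).
\end{equation}
As $n\to\infty$, for $w$ in a fixed compact subset of $\mathbb C$,
\begin{equation}\label{e:airy}
\begin{aligned}
\kappa_nJ_n(n+\kappa_nw)&=\Ai(-w)+O(n^{-2/3}),\\
\kappa_nH_n(n+\kappa_nw)&=A(w)+O(n^{-2/3}),
\end{aligned}
\end{equation}
and the same holds for the $w$-derivatives. (The uniformity follows from the
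case $w=0$, because in the variable $w$ Bessel's equation is $f''+wf=0$ up to
coefficients of size $O(n^{-2/3})$.) Since $\Ai\Bi'-\Ai'\Bi=1/\pi$, the function
$A$ has no real zeros, and
\begin{equation}\label{e:Avalues}
|A(\zeta_N)|=\frac{1}{\pi|\Ai'(-\zeta_N)|},\qquad
\Re\frac{A'(0)}{A(0)}=\frac{\Ai'(0)}{2\Ai(0)}<0.
\end{equation}
For real $x$ we have $P_n(x)=|H_n(x)|^2$. Hence, for $x=n+\kappa_nw$ with $w$
real and bounded,
\begin{equation}\label{e:xiairy}
\xi_n(x)=\frac{2^{1/3}x^{-1/3}}{\pi|A(w)|^2}\big(1+O(x^{-2/3})\big).
\end{equation}

These facts imply that $\xi_n$ is nearly constant on complex disks.

\begin{lemma}\label{l:slow}
Let $x$ be large and $0\leq n\leq x+x^{1/3}$. Put $\xi=\xi_n(x)$ and
$\ell=\max(x-n,x^{1/3})$. Then
\begin{equation}\label{e:range}
c(\ell/x)^{1/2}\leq\xi\leq1+Cx^{-2},\qquad\text{and in particular }\ell\xi\geq c.
\end{equation}
Moreover, $\xi_n$ is holomorphic on the disk $|\lambda-x|\leq c\ell$, where
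\begin{equation}\label{e:slow}
\xi_n(\lambda)=\xi\big(1+O(|\lambda-x|/\ell)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $x'=x-\ell/2$. We claim that
$$P_n(x)\leq C(x\ell)^{-1/2},\qquad P_n(x')\leq CP_n(x).$$
If $\ell=x-n$, both bounds follow from \eqref{e:watson}, because
$x\ell\leq x^2-n^2\leq4(x'^2-n^2)$. Otherwise $|x-n|\leq x^{1/3}=\ell$, and
\eqref{e:xiairy} gives $P_n(x)\asymp P_n(x')\asymp x^{-2/3}=(x\ell)^{-1/2}$.

The first bound and \eqref{e:nich} give \eqref{e:range}. The second bound and
\eqref{e:nich} show that $P_n(\lambda)/P_n(x)$ is bounded on
$|\lambda-x|\leq\ell/2$. By the Schwarz lemma it equals
$1+O(|\lambda-x|/\ell)$ there. Since $\ell\leq x$, this gives \eqref{e:slow}.
\end{proof}

\subsection{Reduction to a transcendental equation}
The self-adjoint operator $-\Delta_{V,\pO}$ is defined by the quadratic form
$\|\nabla u\|^2_{L^2(\re^2)}+V\|u\|^2_{L^2(\pO)}$ on $H^1(\re^2)$. By
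\cite{GS}, $\lambda$ is a resonance if and only if there is a nonzero outgoing
solution of $(-\Delta-\lambda^2)u=0$ in $\re^2\setminus\pO$ which is continuous
across $\pO$ and satisfies
$$\partial_ru|_{r=1-}-\partial_ru|_{r=1+}+Vu|_{r=1}=0.$$
The Fourier modes of such a solution are $\beta_1J_n(\lambda r)e^{\pm in\theta}$
for $r<1$ and $\beta_2H_n(\lambda r)e^{\pm in\theta}$ for $r>1$, where $n\geq0$.
The two conditions at $r=1$ form a linear system for $(\beta_1,\beta_2)$ with
determinant $VJ_nH_n-\lambda(J_nH_n'-J_n'H_n)$. Thus $\lambda$ is a resonance,
of angular momentum $\pm n$, exactly when
\begin{equation}\label{e:res}
VJ_n(\lambda)H_n(\lambda)=2i/\pi.
\end{equation}

\begin{lemma}\label{l:phase}
In the setting of Lemma \ref{l:slow}, let $V>0$ and put $t=2x\xi/V$ and
$\tau=t/\sqrt{1+t^2}$. For $|\lambda-x|\leq c\ell$ define, using the principal
logarithm,
$$\Theta(\lambda):=2i\int_x^\lambda\xi_n(s)\,ds
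-\log\Big(1-\frac{2i\lambda\xi_n(\lambda)}{V}\Big).$$
Then \eqref{e:res} holds if and only if
$e^{\Theta(\lambda)}=-H_n^{(2)}(x)/H_n^{(1)}(x)$. Moreover, with
$\sigma=|\lambda-x|/\ell$,
\begin{equation}\label{e:theta}
\Theta(\lambda)=2i\xi(\lambda-x)-\log(1-it)
+O\big(\sigma\xi|\lambda-x|+\sigma\tau\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:slow}, $2\lambda\xi_n(\lambda)/V=t(1+O(\sigma))$. Since
$t/|1-it|=\tau$,
$$1-2i\lambda\xi_n(\lambda)/V=(1-it)\big(1+O(\sigma\tau)\big).$$
So $\Theta$ is holomorphic if $c$ is small, and \eqref{e:theta} follows from
this and \eqref{e:slow}.

Let $S=H_n^{(1)}/H_n^{(2)}$. Then $2J_nH_n=P_n(1+S)$, so \eqref{e:res} is
equivalent to
$$-S(\lambda)=1-2i\lambda\xi_n(\lambda)/V.$$
By \eqref{e:wronsk}, $S'/S=2i\xi_n$. Therefore
$S(\lambda)=S(x)\exp(2i\int_x^\lambda\xi_n)$, and the last equation reads
$-S(x)e^{\Theta(\lambda)}=1$.
\end{proof}

\section{Resonance Free Regions}\label{s:free}

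\subsection{Exclusion of the elliptic modes}

\begin{lemma}\label{l:elliptic}
Let $c_0>0$ be small enough. If $\lambda=x-iy$ solves \eqref{e:res} for some
$V>0$, with $x$ large and $0\leq y\leq c_0x^{1/3}$, then $n<|\lambda|$.
\end{lemma}

\begin{proof}
Suppose that $n\geq m:=\lceil|\lambda|\rceil$. Define
$$u_k=J_n(\lambda)H_k(\lambda)\quad(0\leq k\leq n),\qquad
u_k=H_n(\lambda)J_k(\lambda)\quad(k\geq n).$$
By \eqref{e:rec}, \eqref{e:wronsk} and \eqref{e:res},
$$\lambda(u_{k-1}+u_{k+1})=(2k+V\delta_{kn})u_k,\qquad k\geq1.$$
Hence $|u_{k-1}|+|u_{k+1}|\geq2|u_k|$ for $k\geq m$. Also $u_k\to0$ as
$k\to\infty$. A convex sequence tending to zero is nonincreasing, so
$|u_{m-1}|\geq|u_m|$. Since $J_n(\lambda)\neq0$ by \eqref{e:res}, this says that
$|H_{m-1}(\lambda)|\geq|H_m(\lambda)|$.

On the other hand, $|\lambda-m|\leq2y+1$, so $\lambda=m+\kappa_mw$ with
$|w|\leq3c_0$. By \eqref{e:rec} and \eqref{e:airy},
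$$\frac{H_{m-1}(\lambda)}{H_m(\lambda)}
=\frac m\lambda+\frac{H_m'(\lambda)}{H_m(\lambda)}
=1+\frac{1}{\kappa_m}\frac{A'(w)}{A(w)}+O(m^{-2/3}).$$
For small $c_0$ we have $\Re(A'(w)/A(w))\leq-c$ by \eqref{e:Avalues}. The right
side then has modulus less than $1$ for large $m$, a contradiction.
\end{proof}

\subsection{Analysis of the remaining modes}
We now prove Theorem \ref{t:sabine}. By Lemma \ref{l:elliptic},
$n<|\lambda|\leq x+x^{1/3}$. So Lemma \ref{l:phase} applies, with
$\sigma=y/\ell\leq yx^{-1/3}\leq c_0$. Since $|H_n^{(2)}(x)|=|H_n^{(1)}(x)|$, it
gives $\Re\Theta(\lambda)=0$. Put
$$D=4y\xi,\qquad L=\log(1+t^2).$$
The real part of \eqref{e:theta} is then
\begin{equation}\label{e:DL}
|D-L|\leq C\sigma(D+\tau).
\end{equation}
Now $\tau^2=t^2/(1+t^2)\leq L$, and $\sigma=D/(4\ell\xi)\leq CD$ by
\eqref{e:range}. Hence $\sigma\tau\leq C\sqrt{\sigma DL}$, and
$$|D-L|\leq C\sqrt\sigma\,(D+L).$$
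For small $c_0$ this yields $D=L(1+O(\sqrt\sigma))$, which is \eqref{e:sabine}.
\qed

\subsection{The logarithmic region and the bands}\label{s:main}
We now prove Theorem \ref{t:main}. Take any sequence $h\to0$ and points
$z=z(h)\in\Lambda(h)$. It suffices to verify the conclusion along a
subsequence. Write $z/h=x-iy$, so that $x\sim h^{-1}$ and
$0\leq y\leq M\log h^{-1}$. Theorem \ref{t:sabine} applies, and both $\rho$ and
$\rho y$ tend to $0$. Thus
\begin{equation}\label{e:law}
y\sim\frac{\log(1+t^2)}{4\xi},\qquad y=\frac{\log(1+t^2)}{4\xi}+o(1),
\end{equation}
where $t=a\xi$ and $a=2x/V\sim2h^{\alpha-1}/V_0$. After passing to a
subsequence, either $t\geq3$ throughout or $t<3$ throughout.

Suppose that $t\geq3$. The function $t^{-1}\log(1+t^2)$ decreases on
$[3,\infty)$, because $\log10>2$. So we may replace $\xi$ in \eqref{e:law} by its
upper bound $1+Cx^{-2}$, and we obtain
\begin{equation}\label{e:alt1}
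y\geq\tfrac14\log\big(1+4h^{2\alpha-2}V_0^{-2}\big)-o(1).
\end{equation}
Suppose instead that $t<3$. Then $\log(1+t^2)\geq t^2/10$, and the lower bound
in \eqref{e:range} gives
\begin{equation}\label{e:alt2}
y\geq cx^2V^{-2}\xi\geq ch^{2\alpha-5/3}\big(\ell x^{-1/3}\big)^{1/2}.
\end{equation}

\smallskip
\noindent\emph{The case $\alpha<5/6$.} Since $\ell\geq x^{1/3}$, the bound
\eqref{e:alt2} contradicts $y\leq M\log h^{-1}$. So \eqref{e:alt1} holds, and
$$y\geq\frac{1-\alpha}{2}\log h^{-1}-\frac12\log\frac{V_0}{2}-o(1).$$
Multiplying by $h$ gives (1).

\smallskip
\noindent\emph{The case $5/6\leq\alpha\leq1$.} We may assume that
$y<Mh^{2\alpha-5/3}$. This rules out \eqref{e:alt1}. Indeed, if $\alpha=5/6$,
then $y$ is bounded while the right side of \eqref{e:alt1} tends to infinity. If
$\alpha>5/6$, then $y\to0$ while that right side stays above a positive
constant.

So \eqref{e:alt2} holds, and it forces $\ell=O(x^{1/3})$. As $n<x+x^{1/3}$, the
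numbers $w=(\lambda-n)/\kappa_n$ are bounded, and $\Im w\to0$. Along a
subsequence $w\to w_0\in\re$. By \eqref{e:airy} and \eqref{e:res},
$$\Ai(-w_0)A(w_0)=\lim\kappa_n^2J_n(\lambda)H_n(\lambda)
=\lim\frac{2i\kappa_n^2}{\pi V}=0,$$
because $\alpha>2/3$. Since $A$ has no real zeros, $w_0=\zeta_N$ for some $N$.
Now \eqref{e:xiairy} and \eqref{e:Avalues} give
$\xi\sim V_0^2C_{V_0,N}h^{1/3}$. In particular $t\asymp h^{\alpha-2/3}\to0$, and
\eqref{e:law} becomes
$$y\sim\frac{t^2}{4\xi}=\frac{x^2\xi}{V^2}\sim C_{V_0,N}h^{2\alpha-5/3}.$$
Multiplying by $h$ gives (2). Theorem \ref{t:main} is proved. \qed

\section{Construction of Resonances}\label{s:construct}

All the resonances in Theorem \ref{t:exist} come from zeros of $J_n$ through
the following lemma.

\begin{lemma}\label{l:rouche}
Let $j>n$ be a large zero of $J_n$. Define $\xi,\ell,t,\Theta$ as in Lemmas
\ref{l:slow} and \ref{l:phase} with $x=j$, and put
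$$\omega:=\frac{\log(1-it)}{2i\xi}
=-\frac{\arctan t}{2\xi}-i\,\frac{\log(1+t^2)}{4\xi}.$$
If $|\omega|/\ell$ is smaller than an absolute constant, there is a resonance
$\lambda$ of angular momentum $n$ with $\Theta(\lambda)=0$ and
$$\lambda=j+\omega+O(|\omega|^2/\ell).$$
\end{lemma}

\begin{proof}
Since $H_n^{(2)}(j)=-H_n^{(1)}(j)$, zeros of $\Theta$ are resonances by Lemma
\ref{l:phase}. We have $\tau\leq\arctan t\leq2\xi|\omega|$. So on the disk
$|\lambda-j|\leq2|\omega|$, formula \eqref{e:theta} gives
$$|\Theta(\lambda)-2i\xi(\lambda-j-\omega)|\leq C\xi|\omega|^2/\ell.$$
Apply Rouch\'e's theorem on the circle $|\lambda-j-\omega|=C|\omega|^2/\ell$,
which lies in that disk.
\end{proof}

\subsection{Glancing modes}
Let $2/3<\alpha\leq1$. By \eqref{e:airy}, $J_n$ has a real zero
$j=n+\kappa_n(\zeta_N+O(n^{-2/3}))$, and we can choose $n$ so that
$j=h^{-1}+O(1)$. Then $\ell\asymp h^{-1/3}$, and \eqref{e:xiairy} gives
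$$\xi=V_0^2C_{V_0,N}h^{1/3}\big(1+O(h^{2/3})\big),\qquad
t\asymp h^{\alpha-2/3},\qquad|\omega|\asymp t\ell.$$
Lemma \ref{l:rouche} provides a resonance $\lambda=x-iy$ with $x=j+O(t\ell)$ and
$y=O(t^2\ell)$, and $y\geq0$ by self-adjointness. By \eqref{e:slow}, moving the
base point from $j$ to $x$ changes $\xi$ and $t$ by factors $1+O(t)$. In
\eqref{e:DL} we have $\sigma=O(t^2)$ and $D+\tau=O(t)$, so $4y\xi=t^2+O(t^3)$.
Therefore
$$x=h^{-1}+O(h^{\alpha-1}),\qquad
y=C_{V_0,N}h^{2\alpha-5/3}\big(1+O(h^{\alpha-2/3})\big),$$
which is Theorem \ref{t:exist}(1).

\subsection{Modes at normal incidence}
Take $n=0$ and a zero $j=h^{-1}+O(1)$ of $J_0$. Then $\ell=j$,
$\xi=1+O(h^2)$ and $t=2h^{\alpha-1}V_0^{-1}(1+O(h))$. Hence $\Re\omega=O(1)$ and
$|\omega|=O(\log h^{-1})$, and Lemma \ref{l:rouche} gives Theorem
\ref{t:exist}(2).

\subsection{Counting transversal modes}
We may assume that $\e\leq1/2$. For $0\leq n\leq1/(2h)$ and $|hx-1|\leq\e/2$ we
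have $\ell\asymp h^{-1}$ and $\xi_n(x)\asymp1$. Since $\xi_n$ is the derivative
of $\arg H_n$, the function $J_n=\Re H_n$ has at least $c/h$ zeros $j$ in this
interval. For each of them $\Re\omega=O(1)$ and
$c\leq-\Im\omega\leq C\log h^{-1}$. So for large $M$, Lemma \ref{l:rouche} gives
a resonance $\lambda$ with $h\lambda$ in the required rectangle.

If two zeros $j\neq j'$ of $J_n$ gave the same $\lambda$, both would lie in one
disk on which $\xi_n$ is holomorphic. Subtracting the two equations
$\Theta(\lambda)=0$ would give $\int_j^{j'}\xi_n=0$, which is impossible.
Different values of $n$ give linearly independent resonant states. Summing over
$n$ proves Theorem \ref{t:exist}(3). \qed

\begin{thebibliography}{99}

\bibitem{BZH}
M.~Barr, M.~Zaletel, and E.~Heller.
Quantum corral resonance widths: lossy scattering as acoustics.
\emph{Nano Letters}, 10:3253--3260, 2010.

\bibitem{DM}
K.~Datchev and N.~Malawo.
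Semiclassical resonance asymptotics for the delta potential on the half line.
\emph{Proc. Amer. Math. Soc.}, 150, 2022. arXiv:2104.13356.

\bibitem{DZ}
S.~Dyatlov and M.~Zworski.
\emph{Mathematical theory of scattering resonances}.
Graduate Studies in Mathematics 200. Amer. Math. Soc., 2019.

\bibitem{Exner}
P.~Exner.
Leaky quantum graphs: a review.
In \emph{Analysis on graphs and its applications}, Proc. Sympos. Pure Math. 77,
pages 523--564. Amer. Math. Soc., 2008.

\bibitem{FLPS}
N.~Filonov, M.~Levitin, I.~Polterovich, and D.~A. Sher.
Uniform enclosures for the phase and zeros of Bessel functions and their
derivatives.
\emph{SIAM J. Math. Anal.}, 56, 2024. arXiv:2402.06956.

\bibitem{G}
J.~Galkowski.
Resonances for thin barriers on the circle.
\emph{J. Phys. A}, 49:125205, 2016. arXiv:1410.0340.

\bibitem{GMem}
J.~Galkowski.
Distribution of resonances in scattering by thin barriers.
\emph{Mem. Amer. Math. Soc.}, 259(1248), 2019. arXiv:1404.3709.

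\bibitem{GSab}
J.~Galkowski.
The quantum Sabine law for resonances in transmission problems.
\emph{Pure Appl. Anal.}, 1:27--100, 2019. arXiv:1511.05091.

\bibitem{GS}
J.~Galkowski and H.~Smith.
Restriction bounds for the free resolvent and resonances in lossy scattering.
\emph{Int. Math. Res. Not.}, 2015(16):7473--7509. arXiv:1401.6243.

\bibitem{HBRV}
Z.~Heitman, J.~Bremer, V.~Rokhlin, and B.~Vioreanu.
On the asymptotics of Bessel functions in the Fresnel regime.
\emph{Appl. Comput. Harmon. Anal.}, 39:347--356, 2015.

\bibitem{NIST}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark, editors.
\emph{NIST handbook of mathematical functions}.
Cambridge University Press, 2010.

\bibitem{Watson}
G.~N. Watson.
\emph{A treatise on the theory of Bessel functions}.
Cambridge University Press, second edition, 1944.

\bibitem{Wilkins}
J.~E. Wilkins, Jr.
Nicholson's integral for $J_n^2(z)+Y_n^2(z)$.
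\emph{Bull. Amer. Math. Soc.}, 54:232--234, 1948.

\end{thebibliography}
\end{document}
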